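# Optimal geometric protection of many logical qubits in a shared wheel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling a central element to $L$ ring sites with strength $J$ can protect a logical qubit by a gap of order $J\sqrt L$. If $k$ logical qubits are built in this way from $n$ elements, the gap is $J\sqrt{n/k}$, so the enhancement vanishes at constant overhead. We show that all logical qubits can share one ring. We construct static two-body networks of qubits and resonators with an exactly degenerate, error-detecting ground space and a gap of order $Jn^{2/3}k^{-1/6}$. In particular, constant overhead, linear code distance and a gap of order $J\sqrt n$ can be achieved together. For $k\le n^\theta$ with $\theta<1$, ring sites with a bounded number of levels suffice. We also prove matching upper bounds. At constant overhead they hold for all codes of distance at least three. For general $k$ they hold whenever of order $k$ physical qubits are appreciably mixed.

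## I. Introduction

A static Hamiltonian can protect quantum information if its ground space detects errors and is isolated by a large gap [1]. Hardware, however, mainly provides two-body couplings of limited strength $J$. Commuting two-body terms cannot produce an error-detecting ground space [2]. Known alternatives are compass models [3,4], perturbative gadgets [5] and encodings in excited subspaces [6], whose energy scale is set by a single coupling.

High connectivity offers a way past this scale. Wilke, Pingen, Köhler and Paeckel [7] proposed a logical qubit based on the Bose-Hubbard wheel and reported a gap $\propto J\sqrt L$ for $L$ ring qubits. Their two-body protocol leaves dephasing unprotected. Their three-body protocol removes the first-order sensitivity to a control parameter. In both, each logical qubit needs its own ring. The weak-interaction gadgets of Cao and Nagaj [8] similarly assign separate mediators to each interaction. Cavity modes can produce a growing gap in topological memories, but through couplings to multi-spin operators [9].

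Here, we determine how the gap scales when $k$ logical qubits share $n$ elements:

$$
\Delta=\Theta\!\left(J\,n^{2/3}k^{-1/6}\right).\tag{1}
$$

The table compares our constructions with $k$ copies of the wheel of Ref. [7].

| Ring sites | Gap$/J$, up to constants | Range | Degeneracy and error detection |
|---|---|---|---|
| Qubits, separate wheels [7] | $\sqrt{n/k}$ | $k\lesssim n$ | No general error detection |
| Shared resonators | $n^{2/3}k^{-1/6}$ | $k\lesssim n$ | Exact |
| Shared $q$-level sites | $n^{2/3}k^{-1/6}$ | $k\le n^\theta$ | Up to any chosen inverse power of $n$ |
| Shared qubits | $\eta^{1/6}n^{2/3}k^{-1/3}$ | $k\lesssim\sqrt{\eta n}$ | Up to relative error $O(\sqrt\eta)$ |

Several ingredients come from earlier work. Yin [10] used shared Fourier modes of an ancilla register, and separately squeezing, to accelerate circuits with time-dependent all-to-all Hamiltonians. We borrow both ideas for the static problem. It is also known that a nearly critical mediator enhances interactions [11]. Our two protocols build on the compass model [3,4] and on combinatorial gauge symmetry [12]. Our upper bound starts from the standard inequality between gap and variance [13]; see also Ref. [14] for earlier relations between gap and entanglement. The new result is the trade-off (1), including both the construction and its converse.

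Section II introduces the shared wheel. Section III presents the two protocols and the upper bounds. The longer proofs are given in the Supplemental Materials.

## II. The shared wheel

*Setting.–* We consider $n$ elements with Hamiltonian

$$
H=\sum_jH_j+\sum_{j<l}\sum_{\mu,\nu}J_{jl}^{\mu\nu}O_j^\mu O_l^\nu ,\qquad |J_{jl}^{\mu\nu}|\le J .\tag{2}
$$

There are two kinds of elements.

- A finite-level element has at most $q$ levels, an arbitrary $H_j$, and at most $q^2$ Hermitian coupling operators of norm at most one.
- A resonator has an arbitrary positive frequency and linear drive. It couples through $x_j=b_j+b_j^\dagger$ and $p_j=i(b_j^\dagger-b_j)$.

We require the quadratic resonator part of $H$ to be positive definite. The spectrum is then discrete, and eigenstates have finite photon-number moments of every order.

Let $P$ project onto the $2^k$ lowest levels, and let all other levels lie at least $\Delta$ above the ground energy $E_0$. An *elementary error* is a ladder operator $b_j$ or $b_j^\dagger$, or any operator of norm at most one on a finite-level element. We call $P$ *error detecting* if, for each elementary error $E$, there is a number $c_E$ with

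$$
\|PEP-c_EP\|\le n^{-1/2}.\tag{3}
$$

We say that $P$ has *distance* $d$ if $PEP\propto P$ holds exactly for every product $E$ of fewer than $d$ elementary errors [15].

Some such condition is essential. An all-to-all Ising ferromagnet has a gap $\propto Jn$, but a field on one spin dephases its ground doublet. Throughout, $C$ denotes positive constants independent of $n$, $k$ and $J$.

*Bright modes.–* The ring consists of $L=2Mg$ resonators, where $M=4^r$ and $g\ge1$ is an integer. Let $\mathsf E_m$ be the $m\times m$ matrix of ones, and define

$$
\mathsf A=\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\left(\mathbb 1-\tfrac12\mathsf E_4\right)^{\otimes r}\otimes\frac{\mathsf E_g}{g}.\tag{4}
$$

All entries of $\mathbb 1-\mathsf E_4/2$ equal $\pm1/2$. Hence $\mathsf A_{jj}=0$ and $|\mathsf A_{jl}|\le2\sqrt M/L$.

Take the columns of the Sylvester-Hadamard matrix of order $2M$, tensor them with the constant vector and normalize. This gives $2M$ orthonormal eigenvectors of $\mathsf A$ with entries $\pm L^{-1/2}$, which we call Hadamard modes. Exactly $M$ of them have eigenvalue $+1$. These are the *bright modes* $u_e$. The other $M$ have eigenvalue $-1$, and $\mathsf A$ vanishes on the orthogonal complement of the Hadamard modes.

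Choose

$$
1\le\xi\le(L/M)^{1/3},\qquad \omega=J\sqrt{L\xi}.\tag{5}
$$

The shared wheel is

$$
H=\xi\omega\Big[\sum_jb_j^\dagger b_j-\frac{1-\xi^{-2}}4\sum_{j,l}\mathsf A_{jl}x_jx_l\Big]-J\sum_{e,j}\sqrt L\,u_{ej}\,x_jG_e+\omega H_{\rm loc}.\tag{6}
$$

Here $G_e$ and $H_{\rm loc}$ are sums of single-qubit operators on a set of control qubits. The coupling between two ring sites is at most

$$
\xi\omega\sqrt M/L=J\sqrt{\xi^3M/L}\le J .
$$

The spokes also obey the bound in Eq. (2), provided that the absolute coefficients of each Pauli operator in the $G_e$ sum to at most one.

Up to a constant, the bracket in Eq. (6) equals $\frac14(p^Tp+x^T\mathsf Kx)$, with $\mathsf K=\mathbb 1-(1-\xi^{-2})\mathsf A$. The eigenvalues of $\mathsf K$ are $\xi^{-2}$, $1$ and $2-\xi^{-2}$. Each bright mode therefore has frequency $\omega$, and its annihilation operator $a_e$ satisfies $u_e\cdot x=\sqrt\xi\,(a_e+a_e^\dagger)$. We obtain the exact identity

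$$
H=\omega\Big[\sum_e\big(a_e^\dagger a_e-(a_e+a_e^\dagger)G_e\big)+H_{\rm loc}\Big]+H_{\rm free}+\text{const},\tag{7}
$$

where $H_{\rm free}$ describes decoupled modes of frequency at least $\omega$.

Every bright mode thus receives the enhancement of the entire ring. For $\xi=1$ the ring sites are mutually uncoupled and $\omega=J\sqrt L$. The largest allowed $\xi$ gives

$$
\omega=JL^{2/3}M^{-1/6}.\tag{8}
$$

## III. The shared wheel with control qubits

It remains to choose $G_e$ and $H_{\rm loc}$ so that the bracket in Eq. (7) has a constant gap above an error-detecting ground space, using $M=O(k)$ modes. We set $G_e=0$ for unused modes.

### A. Block coupling protocol

#### 1. Logical qubits

Fix $d\ge2$; in this subsection, constants may depend on $d$. Each logical qubit uses a $d\times d$ array of control qubits and one bright mode per nearest-neighbor bond $e=(i,i')$. We set $H_{\rm loc}=0$ and

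$$
G_e=\begin{cases}\lambda(X_i+X_{i'}),&e\text{ horizontal},\\ \lambda(Z_i+Z_{i'}),&e\text{ vertical},\end{cases}\qquad 0<\lambda\le\tfrac12 .\tag{9}
$$

Equation (7) then splits into $k$ independent blocks. Each block commutes with the row and column operators

$$
\bar Z_r=\prod_{i\in\text{row }r}Z_i\prod_{e\subset\text{row }r}(-1)^{a_e^\dagger a_e},\qquad
\bar X_c=\prod_{i\in\text{col }c}X_i\prod_{e\subset\text{col }c}(-1)^{a_e^\dagger a_e}.\tag{10}
$$

Every $\bar Z_r$ anticommutes with every $\bar X_c$, so each level of a block has even multiplicity.

*Energetic protection.–* A block has fixed size and its coupling is relatively bounded, so analytic perturbation theory applies. In units of $\omega$, its effective Hamiltonian is

$$
-\sum_eG_e^2+O(\lambda^4)=\text{const}+2\lambda^2H_{\rm comp}+O(\lambda^4),
$$

where $H_{\rm comp}=-\sum_{\rm hor}XX-\sum_{\rm vert}ZZ$ is the compass model.

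This model has exactly two ground states. In the $Z$ basis its off-diagonal entries are nonpositive, and its irreducible sectors are labeled by the row parities. By the Perron-Frobenius theorem, each sector has a unique positive ground state. Flipping two full columns permutes the basis within each sector and therefore fixes this state. Hence all column parities agree on the ground space. Exchanging $X$ and $Z$ shows that all row parities agree too. Only two sectors remain, and flipping one column exchanges them.

Let $\gamma_d>0$ be the gap of $H_{\rm comp}$. For a sufficiently small fixed $\lambda$, each block has two lowest levels separated from the rest by at least $\gamma_d\lambda^2\omega$. By Eq. (10), these two levels are exactly degenerate.

Given $n\ge Ck$, take the smallest admissible $M\ge2d(d-1)k$ and the largest ring that fits. Any leftover elements are idle resonators of frequency $\omega$. Equation (8) gives

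$$
\boxed{\ \Delta\ge C^{-1}J\,n^{2/3}k^{-1/6}\qquad\text{for all }k\ge1,\ n\ge Ck.\ }\tag{11}
$$

Summing the excited thermal weights of the independent blocks and free modes bounds the probability that the register leaves its ground space by $Cn\,e^{-\Delta/k_BT}$, for $k_BT\le\omega$. At any fixed temperature this tends to zero as $n$ grows, even at constant overhead.

*Parametric protection.–* Expand a product of fewer than $d$ elementary errors in Pauli operators and normal-mode ladder operators. Each factor anticommutes with at most one row operator and one column operator, and commutes with all the others. Every resulting monomial therefore commutes with some $\bar Z_r$ and some $\bar X_c$ in each block. These operators generate all matrices on the ground space, so the monomial acts there as a scalar. The distance is thus at least $d$.

The argument also holds with resolvents of $H$ between the factors, as in Ref. [3]. Consequently, no change of frequencies or two-body couplings splits the logical states below order $d/2$ in perturbation theory.

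Finally, each single-qubit Pauli operator, and each $a_e$ of a block, anticommutes with some $\bar Z_r\bar Z_{r'}$ or $\bar X_c\bar X_{c'}$. These products are scalars on the block doublet. Its projector $P_{\rm bl}$ therefore satisfies

$$
P_{\rm bl}\,\sigma\,P_{\rm bl}=P_{\rm bl}\,a_e\,P_{\rm bl}=0,\qquad\sigma\in\{X_i,Y_i,Z_i\}.\tag{12}
$$

In particular, every control qubit is maximally mixed.

#### 2. Ring sites with finitely many levels

Let $\Pi$ restrict every ring site to its lowest $q$ Fock states, and consider $\Pi H\Pi$ on the range of $\Pi$. This is a network of the form (2) without resonators, after rescaling $J$ by a factor depending only on $q$. For $q=2$ the ring consists of hard-core bosons, as in Ref. [7].

The truncation couples the bright modes. Its effect is controlled by

$$
\eta=\xi L\,(\xi M/L)^q .\tag{13}
$$

In Sec. S1 we prove the following for $d\ge2q-1$ and sufficiently small $\eta$, with constants depending only on $d$ and $q$.

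- The lowest $2^k$ levels lie in $[E_0,E_0+C\eta\omega]$.
- All other levels lie at or above $E_0+\Delta$.
- Every elementary error acts on the lowest band as a scalar, up to $C\sqrt\eta$.

At the largest $\xi$, we have $\eta=L(M/L)^{(2q-1)/3}$. If $k\le n^\theta$ with $\theta<1$, a fixed $q$ makes $\eta$ smaller than any prescribed inverse power of $n$. Equations (3) and (11) then hold for large $n$ with finite-level elements alone.

For hard-core bosons and $M^2\le\eta L$, we instead choose $\xi^3=\eta L/M^2$. This gives a gap of order $J\eta^{1/6}n^{2/3}k^{-1/3}$. In particular, a single ring of $L$ qubits supplies a gap $\propto J\sqrt L$ to any number $k=o(\sqrt L)$ of logical qubits, with vanishing relative errors.

### B. Stabilizer coupling protocol

Our second protocol makes the constants independent of the distance. Consider an $[[N,k,d]]$ stabilizer code, $d\ge2$, with independent generators $S_c$ of weight at most $w$. Suppose each qubit occurs in at most $w$ generators. We may take $w\ge4$ even. Padding with identities and absorbing any sign, we write $S_c=\sigma_{c,1}\cdots\sigma_{c,w}$.

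A *unit* consists of one bright mode and one auxiliary qubit $\odot$, with Hamiltonian

$$
W=a^\dagger a+Z_\odot-\kappa(a+a^\dagger)X_\odot .\tag{14}
$$

Let $f(y)$ be the ground energy of $W-y(a+a^\dagger)$. Displacing $a$ by $y$ gives $f(y)=-y^2+f_\kappa(2\kappa y)$, where $f_\kappa(v)$ is the ground energy of $W-vX_\odot$. The latter is jointly analytic near $\kappa=v=0$. All even derivatives of $f_0(v)=-\sqrt{1+v^2}$ at zero are nonzero. We can therefore fix a small $\kappa>0$ such that $f^{(w)}(0)\ne0$ and $W$ has a unique ground state with gap at least $1/2$.

Each generator receives $2^{w-1}$ units, one for each sign pattern $\epsilon\in\{\pm1\}^w$ with $\prod_i\epsilon_i=-\operatorname{sgn}f^{(w)}(0)$. We set

$$
G_{c,\epsilon}=\kappa X_{\odot,c,\epsilon}+\lambda\sum_{i=1}^w\epsilon_i\sigma_{c,i},\qquad H_{\rm loc}=\sum_{c,\epsilon}Z_{\odot,c,\epsilon}.\tag{15}
$$

Reversing the signs of an even number of the $\sigma_{c,i}$ only permutes the units. This is the combinatorial gauge symmetry of Ref. [12].

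In Sec. S2 we prove that, for small $\lambda$, the ground space has dimension exactly $2^k$ and distance at least $d/w$. Its gap satisfies

$$
\Delta\ge C^{-1}J\,n^{2/3}N^{-1/6}\qquad\text{for all }n\ge CN,\tag{16}
$$

where $\lambda$ and $C$ depend only on $w$.

Panteleev and Kalachev [16] constructed an infinite family of stabilizer codes with bounded $w$ and $k,d=\Theta(N)$. Taking $n=\Theta(N)$ gives exactly degenerate two-body memories with

$$
\boxed{\ k=\Theta(n),\qquad \text{distance}=\Omega(n),\qquad \Delta=\Omega(J\sqrt n).\ }\tag{17}
$$

Here $\xi=1$ suffices, so no couplings between ring sites are needed.

### C. Limits of geometric protection

The following bounds, proved in Sec. S3, apply to every network of the form (2). They allow any connectivity and arbitrarily large on-site terms.

First, suppose $P$ is error detecting. Suppose also that, in a ground state, $k'\ge1$ of the elements are qubits whose reduced states have both eigenvalues at least $p>0$. For $n\ge16/p$,

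$$
\boxed{\ \Delta\le C_{q,p}\,J\,n^{2/3}k'^{-1/6}.\ }\tag{18}
$$

Both protocols contain at least $k$ maximally mixed qubits, so Eq. (1) is optimal in this class. The class includes every memory in which measuring $O(k)$ control qubits reveals a fixed fraction of the $k$ logical bits. Indeed, the Holevo bound and subadditivity then force $\Omega(k)$ of those qubits to have entropy bounded away from zero.

Second, no assumption on reduced states is needed at constant overhead. If $P$ has distance at least three and $k\ge Rn$ with fixed $R>0$, then

$$
\Delta\le C_{q,R}\,J\sqrt n .\tag{19}
$$

The gap in Eq. (17) is therefore optimal among all such codes.

## IV. Conclusion and outlook

Collective enhancement does not have to be purchased separately for each logical qubit. A shared ring raises the gap from $J\sqrt{n/k}$ to order $Jn^{2/3}k^{-1/6}$. It also supports exact error detection with two-body terms, including detection of dephasing errors. At constant overhead the gain is of order $\sqrt n$, which is the largest possible.

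These are scaling results. We have not optimized the prefactors, and the construction needs dense connectivity. Parameter errors split the block code only at high order, but we have not proved that the gap survives a fixed relative level of fabrication disorder as $k$ grows. It also remains open whether two-level elements alone can attain Eq. (1) for growing $k$, and whether the mixedness assumption in Eq. (18) can be removed at vanishing rate.

# Supplemental Materials

## S1. Truncation of the ring sites

Put $\rho=\xi M/L\le1$. Let $\phi$ be any normalized ground state of the untruncated block protocol. Write the sum of all couplings involving ring site $j$ as $x_jF_j$.

*Moments.–* The component of $b_j$ in the kernel of $\mathsf A$ is a pure annihilator of modes that are in their vacuum. The rest of $b_j$, and all of $F_j/(\xi\omega)$, is a linear combination of $O(M)$ Pauli operators and Hadamard-mode ladder operators. Each coefficient is at most $C\sqrt{\xi/L}$, so the squared coefficients sum to at most $C\rho$.

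Treat each unused Hadamard mode as a block of its own. Expand a product of $2m$ such combinations over blocks, and compress it with $P$. By Eq. (12), a term vanishes if some block occurs exactly once. Group the remaining terms by which factors share a block. A group of $t\ge2$ factors contributes at most $C\rho^{t/2}$ after summing over its block, by Hölder's inequality and the finite moments of a single block. Thus, for each fixed $m$,

$$
\|B_1\cdots B_m\phi\|\le C\rho^{m/2},\qquad B_i\in\{b_j,\ F_j/(\xi\omega):1\le j\le L\}.\tag{S1}
$$

The omitted annihilators commute with all factors in this product and kill $\phi$. In particular,

$$
\|(1-\Pi)\phi\|^2\le\sum_j\|b_j^q\phi\|^2\le CL\rho^q\le C\eta .\tag{S2}
$$

*Spectrum.–* Let $t_j=\sqrt q\,|q-1\rangle\langle q|_j$, and let $J_{jl}$ be the coefficient of $x_jx_l$ in $H$. Inclusion-exclusion on each pair of sites gives

$$
\Pi H(1-\Pi)=\sum_j\Pi\,t_jF_j-\sum_{j<l}J_{jl}\,\Pi\,t_jt_l .
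$$

By Eq. (S1),

$$
|\langle\phi|\Pi t_jF_j|\phi\rangle|\le C\|b_j^{q-1}\phi\|\,\|F_jb_j^q\phi\|\le C\xi\omega\rho^q,
$$

$$
|\langle\phi|\Pi t_jt_l|\phi\rangle|\le C\|b_j^{q-1}b_l^{q-1}\phi\|\,\|b_j^qb_l^q\phi\|\le C\rho^{2q-1}.
$$

We have $|J_{jl}|\le\xi\omega\sqrt M/L$ and $\sqrt M\rho^{q-1}\le\eta\le1$. Summing gives

$$
\langle\Pi\phi|(H-E_0)|\Pi\phi\rangle=-\langle\phi|\Pi H(1-\Pi)|\phi\rangle\le C\eta\omega .
$$

For small $\eta$, Eq. (S2) and the min-max principle give $2^k$ levels below $E_0+C\eta\omega$. Restricting to a subspace cannot lower any ordered eigenvalue, so all further levels remain at or above $E_0+\Delta$.

*Error detection.–* Let $\tilde P$ project onto the new lowest band. Since $H-E_0\ge\Delta(1-P)$ and the ranks agree, $\|\tilde P-P\|\le C\sqrt\eta$. This settles errors on control qubits.

An elementary error on a truncated ring site can be written as $E=\Pi_jE'\Pi_j$. Here $\Pi_j$ truncates site $j$, and $E'$ is a combination of the monomials $b_j^{\dagger m}b_j^{m'}$, $m,m'<q$, with bounded coefficients. Its degree is at most $2q-2<d$, so $PE'P\propto P$. Both $\|E'P\|$ and $\|\Pi_jE'\|$ are bounded. Hence

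$$
\|P(E-E')P\|\le C\|(1-\Pi_j)P\|\le C\sqrt\eta ,
$$

which completes the proof.

## S2. Solution of the stabilizer coupling protocol

In this section energies are in units of $\omega$, the free modes are omitted, and constants depend only on $w$.

### A. Decoupling the code qubits

Regard all units of generator $c$ as one site. Let $W_c$ be the sum of their Hamiltonians (14), shifted to have ground energy zero. Define $B_{c,i}=\sum_\epsilon\epsilon_i(a_{c,\epsilon}+a_{c,\epsilon}^\dagger)$. Up to a constant,

$$
H=\sum_cW_c-\lambda\sum_{c,i}B_{c,i}\sigma_{c,i}.
$$

For $i<w$, let $U_{c,i}$ permute the units by reversing $\epsilon_i$ and $\epsilon_w$. These commuting involutions preserve $W_c$ and fix its ground state. The operator $U_{c,i}$ anticommutes with $B_{c,i}$ and $B_{c,w}$, and commutes with the other $B$'s. Define

$$
T_c=\prod_{i<w}\sigma_{c,i}^{(1-U_{c,i})/2},\qquad T=\prod_cT_c ,
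$$

with any fixed order in the second product.

Conjugation by $T_c$ sends $B_{c,i}\sigma_{c,i}$ to $B_{c,i}$ for $i<w$, and to $B_{c,w}S_c$ for $i=w$. Conjugation by another $T_{c'}$ only multiplies these terms by operators $U_{c',i'}$, and only if the two generators overlap. Therefore $T^\dagger HT$ involves the code qubits only through the $S_c$. In the sector $S_c=z_c\in\{\pm1\}$, it equals $\mathbb 1_{2^k}\otimes K(z)$, where

$$
K(z)=\sum_cW_c+\lambda\sum_cV_c,\qquad V_c=-\sum_{i<w}B_{c,i}\Sigma_{c,i}-z_cB_{c,w}\Sigma_{c,w}.\tag{S3}
$$

Each $\Sigma_{c,i}$ is a product of $U$'s on neighboring sites other than $c$.

The support $\mathcal N_c$ of $V_c$ contains at most $w^2$ sites, and each site lies in at most $w^2$ supports. Since $(a+a^\dagger)^2\le C(1+W_c)$ for every unit of $c$,

$$
\|V_c\phi\|\le C\|(1+W_c)^{1/2}\phi\|.\tag{S4}
$$

### B. Uniform perturbation theory

We show that there is a $\lambda_0>0$, independent of the code size, with two properties.

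(i) For real $|\lambda|<\lambda_0$, each $K(z)$ has a unique ground state and a gap of at least $1/4$.

(ii) Its ground energy $E(z,\lambda)$ extends analytically to $|\lambda|<\lambda_0$. On this disk, reversing one $z_c$ changes it by at most $C$.

We use the Kirkwood-Thomas method [17]. Let $K_0=\sum_cW_c$, with ground state $|0\rangle$. For each nonempty set $I$ of sites, let $u_I$ be a vector in the domain of $K_0$ that is excited on exactly those sites. Let $\hat u_I=|u_I\rangle\langle0|_I$, and put $\hat u=\sum_I\hat u_I$. These operators commute, and their products vanish when supports overlap. Define

$$
\|u\|_1=\sum_I\|K_0u_I\|,\qquad \|u\|_\infty=\max_x\sum_{I\ni x}\|K_0u_I\| .
$$

Write $|\cdot|_1$ and $|\cdot|_\infty$ for the same expressions without $K_0$, including the vacuum component in $|\cdot|_1$. Set $\Phi_c(u)=e^{-\hat u}V_ce^{\hat u}|0\rangle$ and $\Phi=\sum_c\Phi_c$. We claim that, for $\|u\|_\infty\le1$,

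$$
|\Phi_c(u)|_1\le C,\qquad |\Phi(u)|_\infty\le C,\qquad |\Phi'(u)v|_\#\le C\|v\|_\#\quad(\#=1,\infty).\tag{S5}
$$

To prove this, expand $\Phi_c$ in nested commutators with $\hat u_{I_1},\dots,\hat u_{I_m}$. Every $I_t$ must meet $\mathcal N_c$. In a nonzero monomial, the sets on each side of $V_c$ are disjoint, so $m\le2w^2$. The resulting excitation pattern is fixed outside $\mathcal N_c$, so there are at most $2^{w^2}$ components.

Put $s_c(u_I)=\|(1+W_c)^{1/2}u_I\|$ if $I$ meets $\mathcal N_c$, and zero otherwise. By Eq. (S4), each commutator applied to $|0\rangle$ has $|\cdot|_1$ norm at most $C\prod_ts_c(u_{I_t})$. Since $K_0\ge|I|/2$ on vectors excited on $I$, Cauchy-Schwarz gives

$$
\sum_cs_c(u_I)\le w^2|I|\,\|u_I\|+\sqrt{|I|}\,\|K_0^{1/2}u_I\|\le C\|K_0u_I\|,
\qquad
\sum_Is_c(u_I)\le C\|u\|_\infty .
$$

The second estimate bounds $|\Phi_c|_1$. For $|\Phi'(u)v|_1$, use the first estimate on the factor $v$ and the second on the remaining factors. For the $\infty$ bounds, note that a given excited site lies either in $\mathcal N_c$, which leaves at most $w^2$ choices of $c$, or in some $I_t$, to which we apply the first estimate. This proves Eq. (S5).

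For small complex $\lambda$, the equations $K_0u_I=-\lambda\Phi(u)_I$ now define a contraction on $\|u\|_\infty\le1$. Its fixed point is analytic in $\lambda$. The vector $e^{\hat u}|0\rangle$ is an eigenvector of $K(z)$ with eigenvalue $E=\lambda\langle0|\Phi(u)\rangle$.

The operator $e^{-\hat u}K(z)e^{\hat u}-E$ annihilates $|0\rangle$ and maps an excited vector $v$ to $K_0v+\lambda\Phi'(u)v$. Suppose it has a second eigenvector, with eigenvalue $|\mu|\le1/4$. Its excited part $v\ne0$ would satisfy

$$
\tfrac12\|v\|_1\le|(K_0-\mu)v|_1\le C|\lambda|\,\|v\|_1 .
$$

This is impossible for small $\lambda$. Continuity from $\lambda=0$ proves (i).

If one $z_c$ is reversed, Eq. (S5) shows that the two fixed points obey $\|u-u'\|_1\le C|\lambda|(1+\|u-u'\|_1)$. Thus $\|u-u'\|_1\le C$, and the energies differ by at most $C$. This proves (ii).

### C. Gap and distance

Temporarily give each term in Eq. (S3) its own coupling $\lambda_{c,i}$, absorbing $z_c$ into $\lambda_{c,w}$. Conjugation by $U_{c,i}$ reverses $\lambda_{c,i}$ and $\lambda_{c,w}$. In every Taylor monomial of $E$, the $w$ exponents belonging to one generator therefore have equal parity. The first dependence on $z_c$ occurs at order $w$, through $\prod_i\lambda_{c,i}$.

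To find its coefficient, set the couplings of all other generators to zero. Their sites are then in their ground states, so $\Sigma_{c,i}=1$ and

$$
E=\sum_\epsilon f\Big(\sum_i\epsilon_i\lambda_{c,i}\Big)+\text{const}.
$$

The required coefficient is $-A$, where $A=2^{w-1}|f^{(w)}(0)|>0$.

By (ii) and Cauchy's estimate, changing any $z_c$ from $+1$ to $-1$ raises the ground energy by $2A\lambda^w+O(\lambda^{w+1})$. This holds uniformly in the code size and in all other signs. Fix $0<\lambda\le(w2^{w-1})^{-1}$ small enough that the increase is at least $A\lambda^w$. The gap is then at least $\min(1/4,A\lambda^w)$. Since $M=O(N)$, Eq. (8) gives Eq. (16).

The ground space is $T(\mathcal C\otimes|\Psi\rangle)$, where $\mathcal C$ is the stabilizer code and $\Psi$ is the ground state of $K(+1,\dots,+1)$. On each joint eigenspace of the $U$'s, $T$ acts as a Pauli string. An operator on the units of $c$ changes only the eigenvalues of the $U_{c,i}$.

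Expand a product of $m$ elementary errors in Pauli operators and normal-mode ladder operators, and conjugate it by $T$. By the preceding observation, each resulting term acts on at most $wm$ code qubits. If $wm<d$, it compresses to a scalar, which proves the distance bound.

Finally, at least $k$ code qubits are not fixed by a weight-one stabilizer. Each Pauli operator on such a qubit anticommutes with some stabilizer, because $d\ge2$. Conjugation by $T$ only multiplies it by $U$'s. Its expectation value therefore vanishes, and these qubits are maximally mixed.

## S3. Upper bounds on the gap

Fix a ground state $\psi$ of a network (2) obeying Eq. (3). Brackets denote expectation values in $\psi$, and $\delta A=A-\langle A\rangle$. The Frobenius norm is written $\|\cdot\|_F$.

### A. Total strength of correlations

Define the fields $F_j^\mu=\sum_{l,\nu}J_{jl}^{\mu\nu}O_l^\nu$. The terms acting on element $j$ sum to $h_j+\sum_\mu O_j^\mu\,\delta F_j^\mu$, where $h_j$ includes the mean field.

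We choose lowering operators $\ell_\alpha$ as follows. On a finite-level element, take all $|m\rangle\langle m'|$ with $m\le m'$, in an eigenbasis of $h_j$ ordered by energy. On a resonator, take the displaced annihilator that diagonalizes $h_j$. In both cases $[h_j,\ell_\alpha]=-\omega_\alpha\ell_\alpha$ with $\omega_\alpha\ge0$. Each $\delta O_j^\mu$ is a combination of the $\delta\ell_\alpha$ and $\delta\ell_\alpha^\dagger$ on $j$, with bounded coefficients. Define

$$
\Gamma_{\alpha\beta}=\langle\delta\ell_\alpha^\dagger\,\delta\ell_\beta\rangle,\qquad
\Lambda_{\alpha\beta}=\langle\delta\ell_\alpha^\dagger P\,\delta\ell_\beta\rangle,\qquad
D_{\alpha\beta}=\langle[\ell_\alpha^\dagger,[H,\ell_\beta]]\rangle,
$$

$$
Y^2=\operatorname{tr}\Gamma^2+\operatorname{tr}\Gamma,\qquad
\gamma_j=\max_{\alpha\text{ on }j,\ \mu}|\langle\ell_\alpha^\dagger\,\delta F_j^\mu\rangle| .
$$

Equation (3) gives $\Lambda_{\alpha\alpha}\le4/n$, so $\operatorname{tr}\Lambda\le C$.

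*Overlap with the fields.–* Let

$$
\mathcal G=\sum_\alpha\left(\delta\ell_\alpha|\psi\rangle\langle\psi|\delta\ell_\alpha^\dagger+\delta\ell_\alpha^\dagger|\psi\rangle\langle\psi|\delta\ell_\alpha\right).
$$

The first sum has the same nonzero eigenvalues as $\Gamma$. The second has those of $\Gamma^T+(\langle[\ell_\alpha,\ell_\beta^\dagger]\rangle)_{\alpha\beta}$. The added matrix is block diagonal and has bounded norm. By Weyl's inequality, $\mathcal G\le C+\mathcal R$ for some $\mathcal R\ge0$ with $\|\mathcal R\|_F\le2Y$.

Take any $m$ vectors $\chi_i$ with Gram matrix $\Xi$, and any $m$ fields $F_i$ from the list above. Cauchy-Schwarz gives

$$
\sum_{i=1}^m|\langle\chi_i|\delta F_i|\psi\rangle|
\le CJ\sqrt{nm}\Big(\sum_i\langle\chi_i|\mathcal G|\chi_i\rangle\Big)^{1/2}
\le CJ\sqrt{nm}\,\big(\operatorname{tr}\Xi+Y\|\Xi\|_F\big)^{1/2}.\tag{S6}
$$

Choose on each element the vector $\delta\ell_\alpha\psi$ and the field that attain $\gamma_j$. Then $\Xi$ is a principal submatrix of $\Gamma$, so

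$$
\sum_j\gamma_j\le CJnY.\tag{S7}
$$

*Use of the gap.–* For $\alpha$ on element $j$,

$$
\langle\ell_\alpha^\dagger(H-E_0)\ell_\alpha\rangle=-\omega_\alpha\langle\ell_\alpha^\dagger\ell_\alpha\rangle+\sum_\mu\langle\ell_\alpha^\dagger[O_j^\mu,\ell_\alpha]\,\delta F_j^\mu\rangle .
$$

The last sum is at most $C\gamma_j$ in modulus. For a finite-level element, this follows by expanding in matrix units. For a resonator, the commutator is a number. Since $H-E_0\ge\Delta(1-P)$,

$$
\Delta(\Gamma-\Lambda)_{\alpha\alpha}+\omega_\alpha\langle\ell_\alpha^\dagger\ell_\alpha\rangle\le C\gamma_j ,\tag{S8}
$$

and both terms on the left are nonnegative.

We also have $D_{\alpha\beta}=\langle\ell_\alpha^\dagger(H-E_0)\ell_\beta\rangle+\langle\ell_\beta(H-E_0)\ell_\alpha^\dagger\rangle$. Both matrices are positive semidefinite, and the gap gives the matrix inequality

$$
D\ge\Delta(\Gamma-\Lambda)\ge0 .\tag{S9}
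$$

If $\alpha$ and $\beta$ lie on different elements, only their direct coupling contributes, so $|D_{\alpha\beta}|\le CJ$. On element $j$, direct evaluation gives $D_{\alpha\alpha}=\omega_\alpha$ for a resonator. For a finite-level element it gives $D_{\alpha\alpha}\le\omega_\alpha+C\gamma_j$, and there $\Gamma_{\alpha\alpha}\le1$.

In both cases Eq. (S8) implies $\Gamma_{\alpha\alpha}D_{\alpha\alpha}\le C\gamma_j$. This step removes all dependence on the on-site energies. Positivity of $\Gamma$ and $D$ extends the bound to $|\Gamma_{\beta\alpha}D_{\alpha\beta}|\le C\gamma_j$ for all $\alpha,\beta$ on $j$. Therefore

$$
\Delta\operatorname{tr}[\Gamma(\Gamma-\Lambda)]\le\operatorname{tr}(\Gamma D)\le C\sum_j\gamma_j+CJn\|\Gamma\|_F\le CJnY .
$$

Summing Eq. (S8) also gives $\Delta\operatorname{tr}(\Gamma-\Lambda)\le CJnY$. Adding the two inequalities yields $Y^2\le CJnY/\Delta+(1+Y)\operatorname{tr}\Lambda$. Hence

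$$
Y\le C\,(1+Jn/\Delta).\tag{S10}
$$

For exact error detection $\Lambda=0$, and the additive constant can be dropped.

### B. Proof of Eq. (18)

We may assume $\Delta\ge J\sqrt n$, since otherwise the bound is immediate. Constants now also depend on $p$.

On each of the $k'$ mixed qubits $i$, we have $\langle\ell_\alpha^\dagger\ell_\alpha\rangle\ge p$, $\Gamma_{\alpha\alpha}\ge p/2$ and $\Lambda_{\alpha\alpha}\le p/4$. Equation (S8) gives $\Delta\le C\gamma_i$ and $\omega_\alpha\le C\gamma_i$. Hence $D_{\alpha\alpha}\le C\gamma_i$.

Choose $\alpha(i)$ and $F_i$ attaining $\gamma_i$, and set

$$
\chi_i=\frac{\Delta}{\gamma_i}\,\delta\ell_{\alpha(i)}\psi .
$$

Then $|\langle\chi_i|\delta F_i|\psi\rangle|=\Delta$, and the weights $\Delta/\gamma_i$ are bounded. By Eq. (S9), the Gram matrix $\Xi$ is bounded above by the correspondingly weighted submatrix of $D/\Delta+\Lambda$. The contribution of $D/\Delta$ has diagonal entries at most $C$ and off-diagonal entries at most $CJ/\Delta$ in modulus. The Frobenius norm is monotone on positive matrices, so

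$$
\operatorname{tr}\Xi\le Ck',\qquad \|\Xi\|_F\le C\big(\sqrt{k'}+Jk'/\Delta\big)\le C\sqrt{k'} .
$$

Inserting this and Eq. (S10) into Eq. (S6) gives $k'\Delta\le CJ\sqrt{nk'}\,(k'+\sqrt{k'}Jn/\Delta)^{1/2}$. Squaring,

$$
\Delta^2\le CJ^2n+\frac{CJ^3n^2}{\sqrt{k'}\,\Delta}.
$$

Since $\sqrt n\le n^{2/3}k'^{-1/6}$, Eq. (18) follows.

### C. Proof of Eq. (19)

Let $\varrho_j$ be the marginal of $P/2^k$ on element $j$, and let $y_j=\sum_{\alpha\text{ on }j}\Gamma_{\alpha\alpha}$. A distribution on the nonnegative integers with mean $y$ has entropy at most $s(y)=(1+y)\ln(1+y)-y\ln y$.

For a resonator, distance three ensures that $\varrho_j$ has mean photon number $y_j$ after displacement by $\langle b_j\rangle$. Hence $S(\varrho_j)\le s(y_j)$.

For a finite-level element, $\varrho_j$ equals the marginal of $\psi$, and

$$
y_j\ge\sum_{m<m'}\big[(\varrho_j)_{mm}(\varrho_j)_{m'm'}-|(\varrho_j)_{mm'}|^2\big]=\tfrac12(1-\operatorname{tr}\varrho_j^2)\ge\tfrac12(1-\|\varrho_j\|).
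$$

Label its eigenvalues by $0,1,\dots$ in decreasing order. The mean label is at most $2qy_j$, so $S(\varrho_j)\le s(2qy_j)$.

Subadditivity, concavity of $s$ and Eq. (S10) with $\Lambda=0$ now give

$$
k\ln2\le n\,s\!\left(\frac{2q\operatorname{tr}\Gamma}{n}\right)\le n\,s\!\left(\frac{CJ^2n}{\Delta^2}\right).
$$

The function $s$ increases continuously from $s(0)=0$. If $k\ge Rn$, its argument is therefore bounded below by a positive constant depending only on $R$. This proves Eq. (19).
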